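\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{High frequency limit of the holographic Einstein ring of a covariant quantum corrected AdS black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the high frequency limit of holographic images of the covariant quantum corrected Schwarzschild--AdS$_4$ black hole, including the classical case. The brightest ring is usually identified with the photon sphere, and its offsets are treated as finite frequency effects. We prove that the offsets survive in the limit. For almost every mass the ring radius does not converge: every value between the critical impact parameter $b_c$ and that of rays tangent to the boundary is a limit point. The ring is made by a single resonant trapped multipole. We bound the distribution of its radius from both sides and find it exactly in the limit of bright images. We then give an image, built from the same response, whose peak lies within $O(1/\omega)$ of $b_c$ at every large frequency $\omega$. The dissipative image has this accuracy outside a small set of frequencies. Two adjacent multipoles determine $b_c$ and the Lyapunov exponent, and hence both the mass and the quantum parameter.
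\end{abstract}

\maketitle

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, the linear response of a thermal state carries information about the geometry of the dual black hole. Hashimoto, Kinoshita and Murata turned this into an imaging procedure \cite{HKM1,HKM2}. A monochromatic source acts at one pole of the boundary sphere, and the response near the other pole is passed through a virtual lens. They found numerically that the brightest ring of Schwarzschild--AdS$_4$ lies near the critical impact parameter, and attributed it to the photon sphere. They also observed that the radius fluctuates and that poles of the Green function dominate the image. The same identification has been used for many other backgrounds, for example in Refs.~\cite{Liu,Zeng}. Kaku, Murata and Tsujimura proposed imaging only the dissipative part of the response. They located its ring, for a Maxwell field, by approximating that part with a step function of the multipole number \cite{KMT}.

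The response of an individual multipole is better understood than the image. Waves trapped between the photon sphere and the boundary give very long lived quasinormal modes \cite{FestucciaLiu,Gannot}. The transition at the top of the barrier was studied in Refs.~\cite{HSSY,Riojas}, and the singularities produced by bulk null geodesics in Ref.~\cite{Dodelson}. Jia and Kulaxizi gave a WKB description of the retarded function that includes repeated boundary reflections and is uniform across the barrier top \cite{JK}. To our knowledge, the high frequency limit of the ring radius itself has not been established.

Ban, Liu and Yang \cite{BLY} recently computed the images of a black hole of covariant effective quantum gravity \cite{ZLMY,YZM} with quantum parameter $\zeta$. They derived the critical impact parameter $b_c$, denoted $b_t$ in their paper, and compared it with the peak position at $\omega=80$. The tabulated offsets reach about $30\%$ and were ascribed to finite frequency and aperture. They left open which spectral branches form the ring.

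Here we answer that question and take the limit $\omega\to\infty$. Put $A=1+\zeta^2$, and let $\eta/\omega$ be the source width. We show that the brightest ring comes from whichever trapped multipole is most strongly in resonance with the source. Its screen radius $s$ is governed by the probability density
\begin{equation}
\rho(s)\propto(1-As^2)^{3/2}e^{-\eta^2s^2/2},\qquad b_c<s<A^{-1/2}.
\label{eq:rhointro}
\end{equation}
In a scan over frequency and mass, a range of radii of $\rho$-weight $p$ contains the peak with limiting probability between $p/2$ and $2\sqrt p$. Among bright images this probability tends to $p$ (Theorem~\ref{th:ring}). Raising the frequency therefore does not bring the ring to the photon sphere. The main new ingredients are a bound on the response that is uniform in the multipole number and a monotonicity property of the radial action. We also show that the photon sphere can be recovered at the diffraction scale, both from the dissipative image and from a matched absorption coefficient (Theorem~\ref{th:edge}).

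Section~\ref{sec:metric} describes the background. Sections~\ref{sec:scalar} and \ref{sec:optics} treat the response and the lens, and Sec.~\ref{sec:geo} the trapped null geodesics. The brightest ring is analyzed in Sec.~\ref{sec:radius} and the absorptive images in Sec.~\ref{sec:edge}. Section~\ref{sec:compare} compares the results with published data, and Sec.~\ref{sec:end} discusses their scope. Two estimates are proved in the appendices. The classical AdS radius is set to one. Constants $c,C>0$ may depend on $\zeta$, $\eta$, the lens radius and a compact range of masses, but not on $\omega$ or $l$.

\section{Quantum corrected Schwarzschild--AdS$_4$ background}
\label{sec:metric}

The metric is $-f\dd t^2+\dd r^2/f+r^2\dd\Omega_2^2$ with $f=r^2v$, where \cite{YZM,BLY}
\begin{equation}
v=w+\zeta^2w^2,\qquad w=1+u^2-2Mu^3,\qquad u=1/r .
\end{equation}
We take $M>0$ and any fixed $\zeta\ge0$. The tortoise distance from the boundary is $z=\int_0^u\dd u/v$, and primes on radial functions denote $z$ derivatives. Three properties will be used.

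(i) The horizon lies at $z=\infty$, where $v$ and $u-u_h$ decay exponentially together with their derivatives.

(ii) At the boundary $u=Az+O(z^3)$ and $v=A+O(z^2)$. Rays tangent to the boundary have impact parameter $b_*=A^{-1/2}$.

(iii) The potential $v$ increases up to the photon sphere $z=z_c$, where $r=3M$, and then decreases. With $w_c=1+1/(27M^2)$, the critical impact parameter and the Lyapunov exponent $\lambda_L=[-v''/(2v)]^{1/2}|_{z_c}$ satisfy \cite{BLY}
\begin{equation}
b_c=\big[w_c(1+\zeta^2w_c)\big]^{-1/2},\qquad
\gamma\equiv b_c\lambda_L=\sqrt{1+2\zeta^2w_c}.
\label{eq:bc}
\end{equation}
Rays with $b_c<b<b_*$ return to the boundary. We call this interval the trapped band.

\section{Scalar probe and high frequency response}
\label{sec:scalar}

For a massless field $\Phi=e^{-i\omega t}Y_{l0}(\theta)\phi(z)$ the radial equation is
\begin{equation}
u^2(u^{-2}\phi')'+\omega^2q\,\phi=0,\qquad q=1-b^2v,\qquad b=b_l\equiv\frac{\sqrt{l(l+1)}}{\omega}.
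\label{eq:radial}
\end{equation}
We write $L=l+\frac12$ and $K(b)=(1-Ab^2)^{3/2}$. The ingoing solution is proportional to $e^{i\omega z}$ at the horizon. With unit source it has the expansion
\begin{equation}
\phi=1+\tfrac12\omega^2q(0)z^2+\tfrac13\omega^3G_l\,z^3+O(z^4),
\label{eq:G}
\end{equation}
which defines the normalized response $G_l$. The coefficient of $r^{-3}$ is $\omega^3G_l/(3A^3)$. The flux
\begin{equation}
J=u^{-2}\im(\bar\phi\phi')=\omega^3A^{-2}\im G_l
\label{eq:flux}
\end{equation}
is constant and positive. A solution with zero source has zero flux, so $G_l$ is finite for all $\omega>0$.

The response is very large near a resonance. The following bound shows how rarely this happens. It holds in every regime, including the barrier top and tangent rays, and is proved in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:weak}
For all $l\ge0$, $\omega_1\ge1$ and $X>0$, the set of $\omega\in[\omega_1,\omega_1+1]$ with $|G_l|>X$ has measure at most $C(1+L/\omega_1)^4/X$.
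\end{lemma}

To obtain asymptotics we first remove the singular point at the boundary. Where $q>0$, define
\begin{equation}
\dd\xi=\sqrt q\,\dd z,\qquad a=uq^{-1/4},\qquad \chi=\phi_\xi/a .
\end{equation}
Equation~\eqref{eq:radial} becomes $a^2(a^{-2}\phi_\xi)_\xi+\omega^2\phi=0$, and differentiation gives
\begin{equation}
\chi_{\xi\xi}+(\omega^2-U)\chi=0,\qquad U=\frac{a_{\xi\xi}}a,\qquad
\omega^2\phi=a_\xi\chi-a\chi_\xi .
\label{eq:normal}
\end{equation}
Take $\xi=0$ at the boundary. By (ii), $a=\text{const}\cdot\xi+O(\xi^3)$, so $U$ is smooth there. Introduce the wave amplitudes $\alpha_\pm=\frac12[\chi\pm\chi_\xi/(i\omega)]$. Then $\omega J=|\alpha_+|^2-|\alpha_-|^2$, and Eq.~\eqref{eq:G} gives the exact relations
\begin{equation}
G_l=K\,\frac{\chi_\xi(0)}{\omega\chi(0)},\qquad
R_l\equiv\frac{\alpha_-(0)}{\alpha_+(0)}=\frac{iK-G_l}{iK+G_l}.
\label{eq:R}
\end{equation}
The amplitudes obey $\partial_\xi\alpha_\pm=\pm i\omega\alpha_\pm\pm U(\alpha_++\alpha_-)/(2i\omega)$. By Gronwall's inequality, their transfer matrix over an interval differs in norm from a diagonal unitary matrix by at most
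\begin{equation}
e^{\varepsilon}-1,\qquad \varepsilon=\omega^{-1}\!\int|U|\,\dd\xi .
\label{eq:transport}
\end{equation}

In the trapped band $q$ has two simple zeros $z_-<z_c<z_+$, and we put $S(b)=\int_0^{z_-}\sqrt q\,\dd z$. The leading order of the next formula is the familiar WKB result \cite{FestucciaLiu,Dodelson,JK}. We need its denominator to one more order.

\begin{lemma}\label{lem:wkb}
For $b_l$ in a compact subset of $[0,b_c)\cup(b_*,\infty)$, $G_l=O(1)$. For $b_l$ in a compact subset of $(b_c,b_*)$,
\begin{equation}
G_l=-K\,\frac{\cos\varphi_l+O(\omega^{-1})}{\sin\varphi_l+O(\omega^{-2})},\qquad
\varphi_l=\omega S(b_l)-\frac\pi4+\frac{S_1(b_l)}\omega ,
\label{eq:cot}
\end{equation}
where $S_1$ is real and continuous in $(b,M)$.
\end{lemma}

\begin{proof}
For $b<b_c$ we have $\varepsilon=O(1/\omega)$ on the whole half line, and $\alpha_-=0$ at the horizon. Hence $G_l=iK+O(1/\omega)$.

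For $b>b_c$, the function $\psi=\phi/u$ solves $\psi''+(\omega^2q-r''/r)\psi=0$ with simple turning points. The Liouville--Green and Airy expansions therefore hold to any order, with uniform and differentiable error bounds \cite[Chaps.~10, 11]{Olver}. At $z_+$ the ingoing wave has Ai and Bi coefficients of asymptotically equal modulus. It thus grows exponentially through the barrier toward the boundary.

If $b>b_*$ the barrier reaches the boundary. Equation~\eqref{eq:normal}, with $q$ replaced by $|q|$ and $\omega^2$ by $-\omega^2$, then gives $|G_l|=|q(0)|^{3/2}+O(1/\omega)$.

If $b<b_*$, the solution at $z_-$ is of Ai type up to an exponentially small admixture. At a fixed point of $(0,z_-)$ two orders of its expansion give
\[
\phi\propto a\big\{\cos\big[\omega(S-\xi)-\tfrac\pi4+s_1(\xi)/\omega\big]+O(\omega^{-2})\big\},
\]
with $s_1$ real and smooth. Hence $\chi\propto\sin\Theta+O(\omega^{-2})$ and $\chi_\xi/\omega\propto-\cos\Theta+O(\omega^{-2})$, where $\Theta$ is the same phase with $s_1$ replaced by $s_1+a_\xi/a$. Since $U$ is smooth up to $\xi=0$, the Liouville--Green expansion of Eq.~\eqref{eq:normal} preserves this form down to the boundary. It only adds $-(2\omega)^{-1}\int U\dd\xi$ to the phase. Now use Eq.~\eqref{eq:R}.
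\end{proof}

\section{Wave optics image of a multipole}
\label{sec:optics}

We use the source and lens of Refs.~\cite{HKM2,BLY}. The source at the south pole has harmonic coefficients $(-1)^l\sqrt{L/2\pi}\,e^{-\sigma^2L^2/2}$. We set $\sigma=\eta/\omega$ with $\eta>0$ fixed, so that the distribution of launched impact parameters does not change with frequency. Those references have $\eta=0.8$. The lens is centered at the north pole and has fixed radius $d\in(0,\pi)$. Up to a constant factor, the amplitude at screen radius $s=x_S/f_{\rm L}\ge0$ is
\begin{equation}
\Psi(s)=\sum_l(-1)^le^{-\sigma^2L^2/2}\,G_l\,W_l(\omega s),\qquad
W_l(k)=L\int_0^dP_l(\cos\theta)J_0(k\theta)\,\theta\,\dd\theta .
\label{eq:image}
\end{equation}
Contact terms, such as those of the Eddington--Finkelstein convention, are polynomials in $\omega$ and $l(l+1)$. They produce derivatives of the heat kernel at distance at least $\pi-d$ from the source. These are exponentially small and do not affect the results.

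\begin{lemma}\label{lem:lens}
Uniformly in $k\ge0$,
\begin{equation}
W_l(k)=\mathcal W(L-k)+O(L^{-1/2}),\qquad
\mathcal W(x)=\frac1{2\pi}\int_{-d}^d\sqrt{\frac\theta{\sin\theta}}\;e^{ix\theta}\,\dd\theta .
\label{eq:kernel}
\end{equation}
The same holds with a fixed smooth even weight inserted in both integrals.
\end{lemma}

\begin{proof}
Hilb's formula reads $P_l(\cos\theta)=\sqrt{\theta/\sin\theta}\,J_0(L\theta)+O(L^{-3/2})$ on $[0,d]$ \cite[Thm.~8.21.6]{Szego}. Integration by parts gives $|\mathcal W(x)|\le C/(1+|x|)$. For $L/2\le k\le2L$ the Bessel asymptotics give
\[
L\theta J_0(L\theta)J_0(k\theta)=\frac1\pi\sqrt{\frac Lk}\,\big[\cos(L-k)\theta+\sin(L+k)\theta\big]+O\big((1+L\theta)^{-1}\big),
\]
and integration proves the claim. For other $k$ we have $\mathcal W(L-k)=O(1/L)$, while Lommel's integral
\[
L\int_0^\theta J_0(Lt)J_0(kt)\,t\,\dd t=L\theta\,\frac{LJ_1(L\theta)J_0(k\theta)-kJ_0(L\theta)J_1(k\theta)}{L^2-k^2}
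\]
is uniformly $O(L^{-1/2})$. One integration by parts handles the smooth factors.
\end{proof}

Each multipole thus makes a ring at $s=L/\omega$. Its profile $|\mathcal W(x)|$ attains its maximum only at $x=0$, and $\sup_k\sum_l\mathcal W(L-k)^2<\infty$.

\section{Null geodesics in the trapped band}
\label{sec:geo}

By Eq.~\eqref{eq:cot}, the resonances are set by the radial action of a ray with energy $\tau$ and angular momentum $\beta$,
\begin{equation}
\mathcal S(\beta;\tau,M)=\tau S(\beta/\tau)=\int_0^{z_-}\sqrt{\tau^2-\beta^2v}\;\dd z .
\end{equation}
When the mass changes, a resonant frequency moves at the rate $-\mathcal S_M/\mathcal S_\tau$. We show that different impact parameters always have different rates. This prevents resonances from staying together during a scan.

\begin{lemma}\label{lem:twist}
For all $M>0$, $\zeta\ge0$ and $b_c<\beta/\tau<b_*$, we have $\mathcal S_\tau>0$ and $\partial_\beta(\mathcal S_M/\mathcal S_\tau)<0$.
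\end{lemma}

\begin{proof}
Outside the photon sphere use the variable $\kappa=\sqrt{w-1}=u\sqrt{1-2Mu}$, and denote $\kappa$ derivatives by dots. It is an increasing, strictly concave function of $u$, and $2Mu<2/3$. Hence
\[
\dot u\ge1,\qquad \ddot u>0,\qquad u\le\sqrt3\,\kappa .
\]
At fixed $\kappa$ the potential $v$ does not depend on $M$, and scaling gives $M\partial_Mu=\kappa\dot u-u$. Put $h=1+2\zeta^2w$, so that $\dot v=2\kappa h$.

Let $E=\tau^2/\beta^2$ and $\mathcal A[g]=\int_A^Eg\,(E-v)^{-1/2}\dd v$. Integration by parts gives $\mathcal S=\frac\beta2\mathcal A[z]$ and
\begin{align}
M\mathcal S_M&=\tfrac\beta2\mathcal A[Z],& Z&=M\partial_Mz=\int_0^\kappa\frac{\kappa\ddot u}v\,\dd\kappa,\nonumber\\
\tau\mathcal S_\tau&=\tfrac\beta2\mathcal A[Y],& Y&=2v\frac{\dd z}{\dd v}+z=\frac{\dot u}{\kappa h}+z .
\end{align}
Both $Y$ and $Z$ are positive.

We first show that $Z/Y$ is strictly increasing. Since $\kappa^2<w$ and
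\[
\frac1v-\frac1{wh}=\frac{\zeta^2}{(1+\zeta^2w)h}\le\frac{2\zeta^2}{h^2},
\]
we have
\[
\dot Y=\frac{\ddot u}{\kappa h}+\dot u\Big(\frac1v-\frac1{\kappa^2h}-\frac{4\zeta^2}{h^2}\Big)\le\frac{\ddot u}{\kappa h}.
\]
It follows that
\begin{equation}
\dot ZY-Z\dot Y\ge\frac{\ddot u}{\kappa h}\,(\nu Y-Z),\qquad
\nu\equiv\frac{\kappa^2h}v=\Big(1-\frac1w\Big)\frac{1+2\zeta^2w}{1+\zeta^2w}.
\label{eq:wr}
\end{equation}
The function $\nu$ is increasing, and $\dd(\kappa/v)/\dd\kappa=(1-2\nu)/v$. Let $z_0=\int_0^\kappa\dd\kappa/v$. Because $u\le\sqrt3\kappa$ and $1/v$ decreases, $z\le\sqrt3z_0<2z_0$. Integrating $Z$ by parts gives
\[
Z-\frac{\kappa\dot u}v=-\frac\kappa v+\int_0^\kappa\frac{(\dot u-1)(2\nu-1)}v\,\dd\kappa\le2\nu\,(z-z_0)<\nu z .
\]
This says $Z<\nu Y$, so the right side of Eq.~\eqref{eq:wr} is positive.

Now fix $E$, let $c_0=\mathcal A[Z]/\mathcal A[Y]$ at that point, and put $g=Z-c_0Y=Z(1-c_0Y/Z)$. Since $\mathcal A[g]=0$, the function $g$ vanishes at some $v_0\in(A,E)$. It is negative below $v_0$. Above $v_0$ it is a product of positive increasing functions. Therefore
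\[
\mathcal A[Y]\,\partial_E\frac{\mathcal A[Z]}{\mathcal A[Y]}=\partial_E\mathcal A[g]
=-\frac12\int_A^{v_0}\frac{g\,\dd v}{(E-v)^{3/2}}+\int_{v_0}^E\frac{\partial_vg\,\dd v}{(E-v)^{1/2}}>0 .
\]
The lemma follows because $E$ decreases with $\beta$.
\end{proof}

\section{Screen radius of the brightest ring}
\label{sec:radius}

\subsection{Distribution of the radius}

Let $F(s)=K(s)e^{-\eta^2s^2/2}$ and $m=\frac2\pi\int_{b_c}^{b_*}F\,\dd s$. The density \eqref{eq:rhointro} is $\rho=2F/(\pi m)$ in the trapped band and zero elsewhere. Let $s_{\rm pk}$ be the position of the global maximum of $|\Psi|$, taking the smallest if there are several. We measure the position and height of the peak by
\begin{equation}
p_{\rm pk}=\int_0^{s_{\rm pk}}\rho\,\dd s,\qquad
\mathcal B=\frac{|\Psi(s_{\rm pk})|}{\omega\,m\,\mathcal W(0)} .
\end{equation}
The photon sphere prediction is $p_{\rm pk}\to0$. Let $\PP$ and $\EE$ refer to the uniform distribution of $(\omega,M)$ on $[\Omega,2\Omega]\times[M_1,M_2]$. The fixed interval $0<M_1<M_2$ may be arbitrarily short.

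\begin{theorem}\label{th:ring}
For every interval $I\subset[0,1]$ and every $x>0$, as $\Omega\to\infty$,
\begin{gather}
\frac{|I|}x\Big(1-\frac1{2x}\Big)-o(1)\le\PP\big(p_{\rm pk}\in I,\ \mathcal B>x\big)\le\frac{|I|}x+o(1),\label{eq:main1}\\
\tfrac12|I|-o(1)\le\PP(p_{\rm pk}\in I)\le2\sqrt{|I|}+o(1).\label{eq:main2}
\end{gather}
Moreover, $\omega s_{\rm pk}-(l_*+\frac12)\to0$ in probability, where $l_*$ maximizes $e^{-\sigma^2L^2/2}|G_l|$.
\end{theorem}

By Eq.~\eqref{eq:main2}, the peak lies strictly inside the trapped band with probability tending to one. The probability that it lies in any shrinking neighborhood of $b_c$ tends to zero. By Eq.~\eqref{eq:main1}, the radius among images with $\mathcal B>x$ has density $\rho$ up to a relative error $O(1/x)$.

\begin{corollary}\label{cor:nolimit}
For almost every $M$ and every interval $\mathcal J\subset[b_c,b_*]$,
\[
\limsup_{\Omega\to\infty}\;\Omega^{-1}\big|\{\omega\in[\Omega,2\Omega]:s_{\rm pk}\in\mathcal J\}\big|\ge\tfrac12\int_{\mathcal J}\rho\,\dd s .
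\]
In particular, every point of $[b_c,b_*]$ is a limit point of $s_{\rm pk}$ as $\omega\to\infty$.
\end{corollary}

\begin{proof}
Fix $I$ with rational endpoints. Let $n_\Omega(M)$ be the fraction of $[\Omega,2\Omega]$ on which $p_{\rm pk}\in I$, and let $\Omega$ run through the integers. By Fatou's lemma and Eq.~\eqref{eq:main2}, the mean of $\limsup n_\Omega$ over any mass interval is at least $|I|/2$. Lebesgue's differentiation theorem gives $\limsup n_\Omega\ge|I|/2$ almost everywhere. There are countably many such $I$, and they approximate every interval from inside.
\end{proof}

\subsection{Counting resonant multipoles}

Assign to each multipole the position and strength
\begin{equation}
p_l=\int_0^{b_l}\rho\,\dd s,\qquad x_l=\frac{e^{-\sigma^2L^2/2}|G_l|}{\omega m}.
\end{equation}
By Lemma~\ref{lem:weak}, for each mass and each unit frequency interval in $[\Omega,2\Omega]$,
\begin{equation}
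\big|\{\omega:x_l>x\}\big|\le\frac{\mathfrak c_l}x,\qquad \mathfrak c_l=\frac C\Omega\,e^{-cL^2/\Omega^2}.
\label{eq:tail}
\end{equation}
We compute the first two moments of the points $(p_l,x_l)$. Averaging over a parameter to obtain a pair correlation is an established idea for integrable spectra \cite{Sarnak}. Lemma~\ref{lem:twist} makes it available here.

\begin{lemma}\label{lem:count}
For compact intervals $I,I'\subset(0,1)$ and $x,x'>0$,
\begin{align}
\EE\,\#\{l:p_l\in I,\ x_l>x\}&\to\frac{|I|}x,\label{eq:one}\\
\EE\,\#\{(l,l'):l\ne l',\ p_l\in I,\ x_l>x,\ p_{l'}\in I',\ x_{l'}>x'\}&\to\frac{|I|\,|I'|}{x\,x'}.\label{eq:two}
\end{align}
Equation~\eqref{eq:one} also holds for every interval $I\subset[0,1]$.
\end{lemma}

\begin{proof}
Put $\tau=\omega/\Omega$ and $\beta_l=\sqrt{l(l+1)}/\Omega$, so that $\omega S(b_l)=\Omega\,\mathcal S(\beta_l;\tau,M)$. Divide the ranges of $\tau$, $M$ and $\beta$ into short intervals. On each cell $\tau$, $\rho$ and $S_1$ are nearly constant. By Eq.~\eqref{eq:cot}, for large $\Omega$ the event $x_l>x$ lies between two events of the form
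\begin{equation}
\Omega\,\mathcal S(\beta_l;\tau,M)\in\tfrac\pi4+\pi\mathbb Z+\Omega^{-1}T .
\label{eq:window}
\end{equation}
Here $T$ is an interval independent of $\Omega$, whose length tends to $2F/(\tau mx)=\pi\rho/(\tau x)$ as the cells shrink. We compute probabilities conditional on one rectangle in $(\tau,M)$. Since $\mathcal S_\tau>0$, the event \eqref{eq:window} has probability $(1+o(1))|T|/(\pi\Omega)$. Summing with $\Omega^{-1}\sum_l\to\tau\int\dd b$, and then shrinking the cells, gives Eq.~\eqref{eq:one}.

For a pair, consider the map
\[
(\tau,M)\mapsto\big(\mathcal S(\beta_l),\,\Delta\big),\qquad
\Delta=\frac{\mathcal S(\beta_{l'})-\mathcal S(\beta_l)}{\beta_{l'}-\beta_l}.
\]
Its Jacobian is $\mathcal S_\tau(\beta_l)\mathcal S_\tau(\beta_{l'})$ times the difference quotient of $\mathcal S_M/\mathcal S_\tau$. By Lemma~\ref{lem:twist} this is bounded away from zero, uniformly in the pair. The derivatives of the map are also uniformly bounded. On small rectangles it is therefore a diffeomorphism, and the image distribution has uniformly bounded density and support.

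If $|\beta_l-\beta_{l'}|\ge\epsilon$, we may use $\mathcal S(\beta_l)$ and $\mathcal S(\beta_{l'})$ as coordinates. The two conditions \eqref{eq:window} define a set of period $\pi/\Omega$ in each coordinate. Its probability is $(1+o(1))|T||T'|/(\pi\Omega)^2$, uniformly for fixed $\epsilon$.

For the remaining pairs, let $N=\Omega|\beta_l-\beta_{l'}|\ge1$. The two conditions force $N\Delta$ to lie within $C/\Omega$ of $\pi\mathbb Z$. This confines the bounded variable $\Delta$ to $O(N)$ intervals of length $O(1/(N\Omega))$. The first coordinate is confined to a set of measure $O(1/\Omega)$, so the pair has probability $O(\Omega^{-2})$. There are $O(\epsilon\Omega^2)$ such pairs. Summing, and letting $\epsilon\to0$, proves Eq.~\eqref{eq:two}.

Finally, Eq.~\eqref{eq:tail} shows that multipoles with $b_l$ within $\epsilon$ of $b_c$ or $b_*$, or with $b_l>1/\epsilon$, contribute $O(\epsilon/x)+o(1)$ to the first moment. By Lemma~\ref{lem:wkb}, all other multipoles outside the band have $x_l=O(1/\Omega)$. This proves the last claim.
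\end{proof}

\subsection{From resonances to the image}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
We first treat the strongest multipole $l_*$. By Eq.~\eqref{eq:one}, all multipoles with $x_l>x$ have $p_l\in[\epsilon,1-\epsilon]$, except with probability at most $2\epsilon/x+o(1)$. We may therefore restrict the counts below to this range and let $\epsilon\to0$ at the end.

Let $\mathcal N$ be the number of multipoles with $x_l>x$. The inequality $\PP(\mathcal N\ge1)\ge(\EE\mathcal N)^2/\EE\mathcal N^2$ and Lemma~\ref{lem:count} give
\begin{equation}
\PP(x_{l_*}\le x)\le\frac x{1+x}+o(1).
\label{eq:notdim}
\end{equation}
The indicator of the event $\{p_{l_*}\in I,\ x_{l_*}>x\}$ is at most the count in Eq.~\eqref{eq:one}. It is at least that count minus the number of pairs $l\ne l'$ with $p_l\in I$ and $x_{l'}\ge x_l>x$. By Eq.~\eqref{eq:two}, the limiting pair intensity is $\dd p\,\dd p'\,\dd x\,\dd x'/(xx')^2$. The subtracted term thus has limiting mean $|I|\int_x^\infty t^{-3}\dd t=|I|/(2x^2)$. This proves Eq.~\eqref{eq:main1} for $(p_{l_*},x_{l_*})$.

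The choice $x=1$ gives the lower bound in Eq.~\eqref{eq:main2}. The choice $x=\sqrt{|I|}$, together with Eq.~\eqref{eq:notdim}, gives the upper bound. Degenerate intervals follow by enlarging them. All these bounds are continuous in $I$ and $x$. It remains to show that
\begin{equation}
\mathcal B-x_{l_*}\to0,\qquad \omega s_{\rm pk}-(l_*+\tfrac12)\to0\qquad\text{in probability.}
\label{eq:transfer}
\end{equation}

By Lemma~\ref{lem:lens} there are phases $\vartheta_l$ such that, uniformly in $s$,
\begin{equation}
\frac{\Psi(s)}{\omega m}=\sum_lx_le^{i\vartheta_l}\,\mathcal W(L-\omega s)+O\Big(\sum_lL^{-1/2}x_l\Big).
\label{eq:bumps}
\end{equation}
By Eq.~\eqref{eq:tail}, $\max x_l\le X$ with probability at least $1-C/X$, and $\EE\min(x_l,X)\le C_X\mathfrak c_l^{3/4}$. Since $\sum_lL^{-1/2}\mathfrak c_l^{3/4}=O(\Omega^{-1/4})$, the error term tends to zero in probability. This estimate includes the center of the screen.

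Equation~\eqref{eq:tail} also gives $\EE\sum_{x_l\le\delta}x_l^2\le C\delta$. By the Cauchy--Schwarz and Markov inequalities, the terms with $x_l\le\delta$ contribute at most $C\delta^{1/4}$ to Eq.~\eqref{eq:bumps}, uniformly in $s$, except with probability $C\delta^{1/2}$.

The number of terms with $x_l>\delta$ is bounded in probability. The limiting pair intensity gives no weight to $p=p'$. Hence these terms are separated in $l$ by at least $\epsilon\Omega$, except with a limiting probability that vanishes as $\epsilon\to0$. At any $s$, all but the nearest of them then contribute $o(1)$.

The pair intensity gives no weight to $x=x'$ either. With Eq.~\eqref{eq:notdim}, this shows that $x_{l_*}$ exceeds every other $x_l$ by at least $\delta_0$, except with a limiting probability that vanishes as $\delta_0\to0$. Choose $\delta_0$, then $\delta$ with $\delta^{1/4}\ll\delta_0$, then $\epsilon$, and finally let $\Omega\to\infty$. Up to an arbitrarily small uniform error, Eq.~\eqref{eq:bumps} is a sum of separated copies of $\mathcal W$, and the copy belonging to $l_*$ is the highest by a fixed margin. Since $|\mathcal W|$ decays and peaks only at zero, Eq.~\eqref{eq:transfer} follows.
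\end{proof}

\section{Photon sphere scales from absorption}
\label{sec:edge}

\subsection{Matched and dissipative images}

We now fix the mass as well. The resonances arise because the boundary reflects the returning wave. Equation~\eqref{eq:R} separates that wave from the incident one using boundary data alone, as a matched load does on a transmission line. We therefore define
\begin{equation}
\mathcal T_l=1-|R_l|^2=\frac{4K(b_l)\im G_l}{|G_l+iK(b_l)|^2}\qquad(l+1\le\omega b_*),
\label{eq:T}
\end{equation}
and $\mathcal T_l=0$ for larger $l$. The matched image is Eq.~\eqref{eq:image} with $G_l$ replaced by $\mathcal T_l$. The dissipative image of Refs.~\cite{KMT,BLY} has $\im G_l$ in the same place. Let $y_l=\omega(b_l-b_c)$ be the distance from the critical multipole.

\begin{theorem}\label{th:edge}
Fix any $M>0$ and $\zeta\ge0$.

(a) As $\omega\to\infty$, $\mathcal T_l=(1+e^{2\pi y_l/\gamma})^{-1}+o(1)$ uniformly in $l$.

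(b) For every sufficiently large $\omega$, all global maxima of the matched image satisfy $|s-b_c|\le C/\omega$.

(c) For each $\delta>0$ there is a $C_\delta$ with the following property. In every unit interval of sufficiently large frequencies, outside a set of measure $\delta$, all global maxima of the dissipative image satisfy $|s-b_c|\le C_\delta/\omega$.
\end{theorem}

The profile in (a) is Kemble's transmission factor \cite{Kemble}, which also enters the WKB analysis of Ref.~\cite{JK}. To locate the image maxima we need bounds on its tails as well. These are proved in Appendix~\ref{app:barrier}.

\begin{lemma}\label{lem:barrier}
For large $\omega$:

(a) $|R_l|\le C/(1+|y_l|)$ if $y_l\le0$;

(b) $\im G_l\le Ce^{-cy_l}(1+|G_l|^2)$ if $y_l\ge0$;

(c) $1-|R_l|^2=(1+e^{2\pi y_l/\gamma})^{-1}+o(1)$ uniformly for bounded $y_l$.
\end{lemma}

\subsection{Diffraction from the absorption edge}

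The sign $(-1)^l$ in Eq.~\eqref{eq:image} cancels the contribution of slowly varying coefficients. An edge of finite width survives, whatever its shape.

\begin{lemma}\label{lem:edge}
Let $P$ be smooth and positive on $[0,b_c]$. Suppose that $|t_l-P(b_l)|\le C_0/(1+|y_l|)$ for $y_l\le0$, and $|t_l|\le C_0e^{-cy_l}$ for $y_l>0$. For large $\omega$, all global maxima of the image with $G_l$ replaced by $t_l$ satisfy $|s-b_c|\le C/\omega$. The constant and the frequency threshold are uniform over such sequences.
\end{lemma}

\begin{proof}
Let $n$ be the last multipole with $y_n\le0$, and put $F_l=P(b_l)e^{-\sigma^2L^2/2}$. Write $t_le^{-\sigma^2L^2/2}=F_l\mathbf 1_{l\le n}+e_{l-n}$, with $e_j=0$ for $j<-n$. Then
\begin{equation}
|e_j|\le C/(1+|j|)\quad(j\le0),\qquad |e_j|\le Ce^{-cj}\quad(j>0).
\label{eq:ej}
\end{equation}
The Christoffel--Darboux identity gives
\[
\sum_{l\le N}(-1)^lLP_l(\cos\theta)=(-1)^N(N+1)\frac{P_N(\cos\theta)+P_{N+1}(\cos\theta)}{2(1+\cos\theta)}.
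\]
Apply Lemma~\ref{lem:lens} with the weight $(1+\cos\theta)^{-1}$. For $D_N=\sum_{l\le N}(-1)^lW_l(k)$ we obtain
\[
D_N=\frac{(-1)^N}{2\pi}\int_{-d}^d\sqrt{\frac\theta{\sin\theta}}\;\frac{e^{i(N+1/2-k)\theta}}{1+e^{-i\theta}}\,\dd\theta+O\big((N+1)^{-1/2}\big).
\]
The integral is $O((1+|N-k|)^{-1})$, and $|F_{l+1}-F_l|\le C/\omega$. Summation by parts therefore gives $\sum_{l\le n}(-1)^lF_lW_l=F_nD_n+O(\omega^{-1/2})$. For the terms $e_{l-n}$, the total error in Lemma~\ref{lem:lens} is $O(\omega^{-1/2}\ln\omega)$. Up to the sign $(-1)^n$ and a uniform error $o(1)$, the image amplitude is thus
\begin{equation}
\mathcal P(x)=\frac1{2\pi}\int_{-d}^d\sqrt{\frac\theta{\sin\theta}}\;e^{-ix\theta}B(\theta)\,\dd\theta,\qquad
B(\theta)=\frac{F_n}{1+e^{-i\theta}}+\sum_j(-1)^je_je^{ij\theta},
\end{equation}
where $x=\omega s-n-\frac12$.

The number $F_n$ stays in a compact subset of $(0,\infty)$, and the sequences obeying Eq.~\eqref{eq:ej} form a compact subset of $\ell^2$. The corresponding profiles $\mathcal P$ therefore form a compact family, in the uniform norm, of continuous functions vanishing at infinity.

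None of them is identically zero. Indeed, $B$ is holomorphic for $-c<\im\theta<0$ and has $L^2$ boundary values on $(-d,d)$. If $\mathcal P=0$, these boundary values vanish, so $B=0$ by the reflection principle. But the Fourier coefficients of $B$ in the strip have modulus tending to $F_n>0$ as $j\to-\infty$.

By compactness, $\max|\mathcal P|$ has a positive lower bound, and $\mathcal P(x)\to0$ uniformly as $|x|\to\infty$. Every global maximum of the image therefore has $|x|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Since $\im G_l>0$, we have $|G_l+iK|^2\ge K^2(1+|G_l|^2)$. Lemma~\ref{lem:barrier}(b) then gives $\mathcal T_l\le Ce^{-cy_l}/K$ for $y_l\ge0$. The condition $l+1\le\omega b_*$ implies $1/K\le C(1+y_l)^{3/2}$, so $\mathcal T_l\le Ce^{-cy_l}$ with a smaller $c$. With the other two parts of Lemma~\ref{lem:barrier} this proves (a). Lemma~\ref{lem:edge} with $P=1$ proves (b).

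On a unit frequency interval each $y_l$ changes by at most one. Summing Lemma~\ref{lem:weak} over $l$ shows that, outside a set of measure $\delta$, $|G_l|\le C_\delta(1+|y_l|)^6$ for all $l$. Lemma~\ref{lem:barrier}(b) then makes $\im G_l$ decay exponentially for $y_l>0$. For $y_l$ below a fixed negative constant, Lemma~\ref{lem:barrier}(a) and $G_l=iK(1-R_l)/(1+R_l)$ give $|G_l-iK|\le C/|y_l|$. The finitely many remaining terms are bounded in terms of $\delta$. Lemma~\ref{lem:edge} with $P=K$ proves (c).
\end{proof}

\subsection{Mass and quantum parameter from one frequency}

Let $n$ be the largest multipole with $\mathcal T_n\ge\frac12$, and put $\ell_j=\ln(\mathcal T_j^{-1}-1)$. By Theorem~\ref{th:edge}(a), $y_n$ is bounded and
\begin{equation}
\gamma=\frac{2\pi}{\ell_{n+1}-\ell_n}+o(1),\qquad
\omega b_c=n+\frac12-\frac{\ell_n}{\ell_{n+1}-\ell_n}+o(1).
\label{eq:estimator}
\end{equation}
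This gives $b_c$ with error $o(1/\omega)$, without a spectral model or a rule for selecting modes.

The procedure can be carried out in the normalized boundary frame of Ref.~\cite{BLY}, where $\omega_{\rm bdy}=\omega/\sqrt A$, without knowing $A$. There $K=[1-l(l+1)/\omega_{\rm bdy}^2]^{3/2}$, and the overall scale of the response is fixed by $G_0=i+O(1/\omega)$. Equation~\eqref{eq:estimator} then yields $\gamma$ and the incidence angle $\sin\vartheta_c=\omega b_c/\omega_{\rm bdy}$. By Eq.~\eqref{eq:bc}, $X=1/w_c$ is the unique positive root of
\begin{equation}
2X+(\gamma^2-1)X^2=(\gamma^2+1)\sin^2\vartheta_c ,
\end{equation}
and the two parameters are $\zeta^2=\frac12(\gamma^2-1)X$ and $M^2=X/[27(1-X)]$.

\section{Comparison with finite frequency images}
\label{sec:compare}

Theorem~\ref{th:ring} says that the offsets are asymptotically positive and can fill the trapped band. Seven of the nine offsets in Table~I of Ref.~\cite{BLY} are positive. The two negative ones are smaller in size than the multipole spacing $1/\omega=0.0125$, and all nine peaks lie below $b_*$. The largest offset, $0.172$ at horizon radius $r_h=0.3$ and $\zeta=0.5$, is more than twice the resolution $\pi/(\omega d)\simeq0.079$. These values are compatible with the theorem, although one frequency cannot test an asymptotic law.

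Two features make the effect easy to miss. The density $\rho$ is largest at $b_c$, so the ring favors the inner part of the band. The band is also narrow for large black holes, since $b_*-b_c=O(M^{-2})$. At $r_h=0.6$ its width is about $0.1$, which is close to the resolution at $\omega=80$. Agreement of the peak with $b_c$ at that accuracy does not distinguish the photon sphere from the rest of the band.

\section{Conclusions and discussion}
\label{sec:end}

For each $\zeta\ge0$ and almost every mass, the brightest ring of the full response has no high frequency limit. It is typically the image of one trapped multipole, and its radius ranges over the whole band $b_c<s<A^{-1/2}$. The photon sphere appears instead as an edge in the absorption. The matched image locates it to $O(1/\omega)$ at all large frequencies, and the dissipative image does so outside a small set of frequencies. The position and width of the edge determine $M$ and $\zeta$ separately.

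These statements concern a probe scalar, an observer opposite the source, and fixed $\sigma\omega$. Corollary~\ref{cor:nolimit} leaves out a null set of masses, and we have no convergence rate in Theorem~\ref{th:ring}. Without conditioning on brightness, the distribution of the radius is bounded by Eq.~\eqref{eq:main2} but not determined. It would be exactly $\rho$ if the points $(p_l,x_l)$ converged to a Poisson process, as the conjecture of Berry and Tabor \cite{BerryTabor} suggests. We have not proved this convergence, and none of our results uses it.

\appendix

\section{Uniform bound on the response}
\label{app:weak}

We prove Lemma~\ref{lem:weak}. Let $\Lambda=\omega_1+L$ and $\lambda=\omega^2$. The function $\psi=\phi/u$ solves $H\psi=\lambda\psi$, where
\[
H=-\partial_z^2+l(l+1)v+r''/r=-\partial_z^2+2z^{-2}+V_1,\qquad |V_1|+|V_1'|\le C\Lambda^2 .
\]
Both ends of $(0,\infty)$ are of limit point type, so $H$ is self-adjoint on its maximal domain.

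Let $\psi_0$ be $u^{-1}[1+\frac12(\lambda-Al(l+1))z^2]$ times a fixed smooth cutoff in $\Lambda z$, equal to one near zero and supported in $\Lambda z\le1$. By (ii) of Sec.~\ref{sec:metric},
\begin{equation}
g\equiv(H-\lambda)\psi_0=\sum_{j=0}^2(\lambda/\Lambda^2)^jg_j,\qquad |g_j|\le C\Lambda^4z,\qquad |g_j'|\le C\Lambda^4 .
\label{eq:gj}
\end{equation}
The $g_j$ are real, independent of $\lambda$, and supported in $z\le1/\Lambda$. For $\im\lambda>0$ the ingoing solution is $\psi_0-(H-\lambda)^{-1}g$. Green's identity for this solution and $\psi_0$ gives
\begin{equation}
A^{-2}\omega^3G_l=\int g\,(H-\lambda)^{-1}g\,\dd z-\int\psi_0\,g\,\dd z .
\label{eq:green}
\end{equation}
At real frequencies we take boundary values. The last integral is $O(\Lambda^3)$. By polarization, it suffices to bound $\mu(\lambda)=\int g(H-\lambda)^{-1}g\,\dd z$ for a fixed real $g$ with the support and bounds in Eq.~\eqref{eq:gj}.

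Take $\lambda_1=\omega_1^2+i\Lambda$, and now let $\psi=(H-\lambda_1)^{-1}g$ and $\mu=\mu(\lambda_1)$. This function is $O(z^2)$ at zero, with $\psi'=O(z)$, and decays exponentially at infinity. Pairing its equation with $\bar\psi$ and taking imaginary and real parts gives
\[
\Lambda\|\psi\|^2\le|\mu|,\qquad \|\psi'\|^2\le C\Lambda|\mu| .
\]
Put $\mathcal I=\|z^{-3/2}\psi\|$. Pairing with $2\bar\psi'$, taking the real part and integrating by parts gives
\[
4\mathcal I^2\le C\Lambda^2\|\psi\|^2+2\Lambda\|\psi\|\,\|\psi'\|+2\mathcal I\,\|z^{3/2}g'\|\le C\Lambda|\mu|+C\Lambda^2\mathcal I .
\]
Also $|\mu|\le\mathcal I\|z^{3/2}g\|\le C\Lambda\mathcal I$. Hence $\mathcal I\le C\Lambda^2$ and $|\mu(\lambda_1)|\le C\Lambda^3$.

The last step is the classical weak type argument for functions with positive imaginary part (cf.\ Ref.~\cite{Loomis}). For $X>0$, the harmonic function $\operatorname{Re}[\mu/(\mu+iX)]$ takes values in $[0,1]$ on the upper half plane. It is at least $\frac12$ wherever $|\mu|\ge X$, and at most $|\mu(\lambda_1)|/X$ at $\lambda_1$. The set of real $\lambda$ with $|\mu|>X$ therefore has harmonic measure at most $C\Lambda^3/X$ as seen from $\lambda_1$. On $[\omega_1^2,(\omega_1+1)^2]$ this measure is at least $c\,\dd\lambda/\Lambda\ge c\,(\omega_1/\Lambda)\,\dd\omega$. Replacing $X$ by $c\,\omega_1^3X$ and using Eq.~\eqref{eq:green} proves the lemma. The $O(\Lambda^3)$ term matters only for $X\le C(\Lambda/\omega_1)^3$, where the claim is trivial.

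\section{Estimates across the barrier}
\label{app:barrier}

We prove Lemma~\ref{lem:barrier}, writing $y=y_l$. On bounded ranges of $z$ we have $q=q(z_c)+b^2[v(z_c)-v]$ and $v(z_c)-v\asymp(z-z_c)^2$. For bounded $b$, $-q(z_c)$ is comparable to $y/\omega$. Near $z_c$, wherever $q'^2\le Cq$, the definitions give
\begin{equation}
|U|\,\dd\xi\le Cq^{-3/2}\dd z,\qquad |a_\xi/a|\le C/q .
\label{eq:Ubound}
\end{equation}
If $b$ is at most slightly above $b_c$, the region away from $z_c$ contributes $O(1/\omega)$ to $\varepsilon$ in Eq.~\eqref{eq:transport}.

(a) For $b\le b_c/2$ we have $q\ge3/4$ and $\varepsilon=O(1/\omega)$. For larger $b$ with $y\le-1$, $q\asymp|y|/\omega+(z-z_c)^2$ near $z_c$, so $\varepsilon\le C/|y|$ on the whole half line. Since $\alpha_-=0$ at the horizon and $|R_l|<1$ always, the claim follows.

(b) The claim is trivial for $0\le y\le1$, so let $y\ge1$. Put $\mathcal E=|\phi'|^2+\omega^2q|\phi|^2$. Then
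\[
\mathcal E'=4(u'/u)|\phi'|^2+\omega^2q'|\phi|^2 .
\]
Thus $\mathcal E$ increases for $z\ge z_+$, and $\mathcal E/u^4$ does not increase between the boundary and the outer turning point. Let $\Lambda=\omega+L$. If the outer turning point is absent or lies below $1/\Lambda$, redefine $z_-=1/\Lambda$.

Let $\phi_1$ be the real solution with $\phi_1(z_-)=1$ and $\phi_1'(z_-)=0$. Comparing initial data gives
\[
-\im\big[\overline{\phi'(z_-)}\,\phi(z)\big]=u(z_-)^2J\,\phi_1(z).
\]
Differentiate this at $z_+$, where $|\phi'|^2=\mathcal E$. The result is
\begin{equation}
J\le\frac{|\phi'(z_-)|^2}{u(z_-)^4}\cdot\frac{\mathcal E(z_+)}J\cdot\frac1{\phi_1'(z_+)^2}.
\label{eq:three}
\end{equation}
Under the barrier $\phi_1$ and $\phi_1'$ increase, and $\phi_1''\ge\omega^2|q|\phi_1$. If $\omega^2|q|\ge k^2$ on an interval of length $\ell$, it follows that $\phi_1'(z_+)\ge k\sinh k\ell$. For every $y\ge1$ we can take $k\ge c\sqrt{\omega y}$ and $k\ell\ge cy$. The last factor in Eq.~\eqref{eq:three} is therefore at most $Ce^{-cy}/(\omega y)$.

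Suppose first that $y\le\epsilon\omega$, with $\epsilon$ small and fixed. Choose $z_{1,2}=z_c\mp C_1\sqrt{y/\omega}$, with $C_1$ so large that $q\asymp(z-z_c)^2$ on bounded ranges outside $[z_1,z_2]$. By Eq.~\eqref{eq:Ubound}, $\varepsilon\le C/y$ on $[0,z_1]$ and on $[z_2,\infty)$. At $z_{1,2}$ we also have $|a_\xi/a|\le C\omega$, and hence
\[
\mathcal E\le C\sqrt{y/\omega}\,|\alpha|^2,\qquad |\alpha|^2=|\alpha_+|^2+|\alpha_-|^2 .
\]
At the boundary $|\alpha|^2\le C\omega^4(1+|G_l|^2)$, and at the horizon $|\alpha|^2=\omega J$. By Eq.~\eqref{eq:transport} and the monotonicity above, the first two factors in Eq.~\eqref{eq:three} are at most $C\sqrt{\omega y}\,\omega^3(1+|G_l|^2)$ and $C\sqrt{\omega y}$. Equation~\eqref{eq:flux} gives the claim.

If $y\ge\epsilon\omega$, then $\Lambda\le Cy$ and polynomial bounds suffice. The Frobenius series in $\Lambda z$ gives $|\phi|+|\phi'|/\Lambda\le C(1+|G_l|)$ at $z=1/\Lambda$. By monotonicity, the first factor is at most $C\Lambda^6(1+|G_l|^2)$, and the second is at most $\mathcal E(\infty)/J=2\omega u_h^2$. The powers of $y$ are absorbed by decreasing $c$.

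(c) Put $x=\sqrt{2\omega\lambda_L}\,(z-z_c)$. For bounded $y$ and $|x|\le X$, the coefficients of Eq.~\eqref{eq:radial} converge uniformly to those of Weber's equation
\[
\phi_{xx}+\big(\tfrac14x^2-y/\gamma\big)\phi=0 ,
\]
whose transmission probability is $(1+e^{2\pi y/\gamma})^{-1}$ \cite{Kemble}. For large $X$, Eq.~\eqref{eq:Ubound} gives $\varepsilon=O(X^{-2})$ on both sides of this range. At $x=\pm X$, Eq.~\eqref{eq:normal} gives
\[
2a\alpha_\pm=\phi_\xi\,[1+O(X^{-2})]\pm i\omega\phi .
\]
To this accuracy $\alpha_\pm$ are the amplitudes of the two traveling waves of Weber's equation. At $x=X$ we have $\alpha_-/\alpha_+=O(X^{-2})$, and at $x=-X$ we have $|\alpha_-/\alpha_+|=|R_l|+O(X^{-2})$. Letting first $\omega\to\infty$ and then $X\to\infty$ proves the claim.

\end{document}
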